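\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Let}{\coloneqq}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\Lm}{\mathrm{Lm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Inter-procedural Herbrand Equalities Modulo Algebraic Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the validity of Herbrand equalities in recursive programs is undecidable as soon as a single operator is commutative. This already holds for linear recursion, where every procedure activation performs at most one call. The proof applies to every equational theory that fails a simple separation property, once it is combined with an uninterpreted binary operator. It also shows that inter-procedural assertion checking is undecidable for linear arithmetic with an uninterpreted function, for polynomial identities, and for Herbrand equalities with disequality guards. In contrast, if the operators obey no laws, then equalities of linearly recursive programs with arbitrary assignments can be verified in deterministic polynomial time. Finally, we show that the problems with commutative operators or with guards are Ackermann-complete for programs without procedures.
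\end{abstract}

\noindent
Can a compiler decide whether $\x\doteq\y$ holds at some point of a recursive program, if all it knows about the operators is that one of them is commutative? Without any such knowledge, $\x$ and $\y$ must be computed by identical terms, and the equality is called a \emph{Herbrand} equality. For programs without procedures, all Herbrand equalities can be inferred~\cite{Kildall}, and a given one can be checked in polynomial time~\cite{GN04}. For recursive programs, precise analyses have been published for functions without side effects~\cite{MSS05}, for unary operators~\cite{GT07b}, and for restricted control structures~\cite{GoT09}. Schulze Frielinghaus, Petter and Seidl~\cite{SPS17} admit arbitrary recursion and global variables, provided that each right-hand side contains at most one variable.

Real operators, however, do obey laws, and real programs have guards. In the absence of procedures, much of this information can be used precisely. Validity remains decidable with disequality guards~\cite{MRS05}, for linear arithmetic combined with uninterpreted functions~\cite{GT06}, for commutative operators~\cite{GT07a}, and for polynomial identities~\cite{MS04}. For the second and third of these problems, the cited papers give coNP lower bounds. Polynomial identities have been analyzed inter-procedurally for restricted classes of programs~\cite{MPS06}. We are not aware of earlier work that decides whether any of these four analyses extends to all recursive programs.

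Our main result is that none of them does. The obstacle appears already for \emph{linear} programs, in which each activation of a procedure performs at most one call. For these programs we obtain a gap between polynomial time and undecidability:
\begin{itemize}
\item If the operators are free, then validity is decidable in deterministic polynomial time. Right-hand sides may contain any number of variables, and the number of program variables is not bounded (Theorem~\ref{t:free}).
\item With one constant and one commutative operator, validity is undecidable (Corollary~\ref{c:three}). In the presence of a free binary operator, every idempotence law and every law permuting arguments has the same effect (Corollary~\ref{c:laws}).
\end{itemize}

The negative results combine known devices in a new way. Gulwani and Tiwari~\cite{GT06,GT07a} observed that commutativity allows one equality to express a disjunction of two. We apply such a construction repeatedly at run-time, so that two variables record whether any guard has failed so far. This generalizes the treatment of guards by multiplication in polynomial programs~\cite{MS04}. Guards then provide counters with resets, as in the work of Benedikt et al.~\cite{BDSW17}. A stack can check that no reset has lost anything, an idea due to Schmitz and Zetzsche~\cite{SZ19}.

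The positive result represents terms by non-commutative polynomials, in the spirit of the linear interpretations of~\cite{GN04b}. We show that a violated equality is already violated by a run of polynomial length. The proof counts corners of staircases in a skew polynomial ring with two indeterminates. A recent hitting point of Lu~\cite{Lu26} then reduces the analysis to linear algebra. Two cases remain outside our results. We give no algorithm for free operators under non-linear recursion, which is the question left open in~\cite{SPS17}, and we do not settle operators which are merely associative.

The paper proceeds as follows. Section~\ref{s:programs} fixes the program model. Section~\ref{s:guards} treats disequality guards, and Section~\ref{s:laws} shows how algebraic laws simulate them. Section~\ref{s:linear} proves the algebraic result from which Section~\ref{s:free} derives the algorithm for free operators. Section~\ref{s:complexity} determines the complexity for programs without procedures.

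\section{Programs}\label{s:programs}

We use the program model of~\cite{SPS17}, but place no restriction on right-hand sides. Let $\Omega$ be a finite signature with at least one constant and one operator of positive rank. A program has finitely many global variables and finitely many procedures, among them \emph{main}. A procedure $p$ is a finite control flow graph with start point $s_p$ and return point $r_p$. Each edge carries an assignment $\x\Let t$, an assignment $\x\Let\,?$ of an arbitrary ground term, or a call $q()$. Branching is non-deterministic, and initial values are arbitrary. A \emph{guarded} program may also have edges $\x\neq\y$, which can only be passed if the two values differ. Programs are unguarded unless stated otherwise.

A \emph{run from $u$ to $v$} is obtained from a path from $u$ to $v$ by replacing each call $q()$ with a run from $s_q$ to $r_q$. A run \emph{reaches} $u$ if it starts at $s_{\mathit{main}}$ and ends at $u$, possibly within calls which have not yet returned. A program is \emph{linear} if no path in a control flow graph passes through call edges twice. Thus loops are allowed before and after a call, but not around it.

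Let $\K$ be a class of $\Omega$-algebras. An equality $s\doteq t$ is \emph{valid} at $u$ over $\K$ if, after every run reaching $u$, both sides have the same value in every algebra of $\K$. If $\K$ consists of all models of a set $E$ of equational laws, we speak of validity \emph{modulo $E$}. For $E=\emptyset$ the operators are \emph{free}, and we obtain Herbrand equalities.

\begin{example}\label{e:prog}
Consider the following linear program.
\[
\begin{array}{l@{\;}l}
\mathit{main}()&\{\;\x\Let a;\ \y\Let b;\ \x'\Let a;\ \y'\Let b;\ p();\;\}\\[.5ex]
p()&\{\;\textsf{if}\,(*)\;\{\;\x\Let f(\x,\y);\ \y\Let g(\y,\x);\ p();\ \x'\Let f(\x',\y');\ \y'\Let g(\y',\x');\;\}\;\}
\end{array}
\]
The equality $\x\doteq\x'$ is valid at program exit, since both pairs of variables undergo the same transformation equally often. The right-hand sides contain two variables each, so the analysis of~\cite{SPS17} does not take them into account.\qed
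\end{example}

\section{Disequality Guards}\label{s:guards}

Assume that we are given a ground term $0$ and a term $\suc(v)$ such that the \emph{numerals} $\suc^i(0)$ are pairwise different. We represent a counter $c$ by two variables $c^+,c^-$. If these hold $\suc^i(0)$ and $\suc^j(0)$, then $c$ has the value $i-j$. Both variables are initialized with $0$, and we use the three operations
\[
\begin{array}{l@{\qquad}l}
\textsf{inc}(c):& c^+\Let\suc(c^+)\\
\textsf{dec}(c):& c^+\neq c^-;\ \ c^-\Let\suc(c^-)\\
\textsf{reset}(c):& c^-\Let c^+
\end{array}
\]
The value of $c$ never becomes negative, and $\textsf{dec}(c)$ can be passed iff the value is positive.

A \emph{two-counter machine} is a finite graph with an initial and a final node. Its edges increment a counter, decrement a positive counter, or test a counter for zero. It is undecidable whether the final node can be reached when both counters start at zero~\cite{Minsky}. By appending two loops, we may assume that both counters are zero whenever the final node is reached.

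\begin{lemma}\label{l:budget}
From a two-counter machine one can construct a linear guarded program, which uses only the above operations on three counters, such that the return point of \emph{main} is reachable iff the machine can reach its final node.
\end{lemma}
\begin{proof}
Besides the counters $c_1,c_2$ of the machine, we use a counter $b$, the budget. The procedure \emph{main} initializes the counters and calls
\[
p()\ \{\;\textsf{if}\,(*)\;\{\;\textsf{inc}(b);\ p();\ \textsf{dec}(b);\;\}\ \textsf{else}\ \{\;\mathit{Sim}\;\}\;\}
\]
Here $\mathit{Sim}$ is the graph of the machine, entered at the initial and left at the final node. An increment of $c_i$ is replaced with $\textsf{dec}(b);\textsf{inc}(c_i)$, a decrement with $\textsf{dec}(c_i);\textsf{inc}(b)$, and a zero test with $\textsf{reset}(c_i)$. The program is linear.

Consider a terminating run with $k$ recursive calls. It enters $\mathit{Sim}$ with $b=k$ and $c_1=c_2=0$. Simulated increments and decrements preserve $b+c_1+c_2$. A reset decreases this sum, unless the counter already was zero. After $\mathit{Sim}$, the run decrements $b$ exactly $k$ times. Hence $b\geq k$ when $\mathit{Sim}$ is left, and every reset was applied to a counter with value zero. The path through $\mathit{Sim}$ is therefore a computation of the machine.

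Conversely, given a computation which reaches the final node, choose $k$ as the largest value of $c_1+c_2$ in it. Then the simulation passes all guards and ends with $b=k$. Thus all $k$ calls can return.
\end{proof}

The equality $0\doteq\suc(0)$ is valid exactly at the unreachable program points. We conclude:

\begin{corollary}\label{c:guards}
Validity of Herbrand equalities in linear guarded programs is undecidable, even for a signature with one constant and one unary operator.\qed
\end{corollary}

\section{Operators with Algebraic Laws}\label{s:laws}

We now remove the guards. A \emph{switch} for a class $\K$ consists of a ground term $0$, a term $\suc(v)$, and two terms $\sL,\sR$ in variables $z,z',x,y$ with the following properties.
\begin{description}
\item[Closing.] In every algebra of $\K$, we have $\sL=\sR$ whenever $z=z'$ or $x=y$.
\item[Opening.] There is an algebra $\A\in\K$ in which the numerals are pairwise different, and in which $\sL\neq\sR$ whenever $z\neq z'$ and $x\neq y$.
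\end{description}

\begin{lemma}\label{l:switch}
Assume that $\K$ has a switch. Let $P$ be a guarded program which initializes its counters and then only uses the operations of Section~\ref{s:guards}, and in which \emph{main} is not called. Then one can construct an unguarded program $P'$, with the same calls and three further variables, such that $\z\doteq\z'$ is valid over $\K$ at a point $u$ of $P'$ iff $u$ is unreachable in $P$.
\end{lemma}
\begin{proof}
The program $P'$ starts with $\z\Let0;\ \z'\Let\suc(0)$. Every guard $\x\neq\y$ is replaced with
\[
\mathbf{h}\Let\sL(\z,\z',\x,\y);\quad \z'\Let\sR(\z,\z',\x,\y);\quad \z\Let\mathbf{h}
\]
Runs of $P'$ correspond to runs of $P$ in which guards are ignored. In such a run, all variables of $P$ hold numerals after their initialization.

Assume that every guard of the run compares different numerals. Then, by induction, $\z$ and $\z'$ differ in $\A$ after the initialization and after every simulated guard. Now assume that some guard compares equal numerals. Then $\z$ and $\z'$ agree in all algebras of $\K$ after this guard, and each later guard preserves this. Hence $\z\doteq\z'$ is violated by precisely those runs which are possible in $P$.
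\end{proof}

Lemmas~\ref{l:budget} and~\ref{l:switch} together yield:

\begin{theorem}\label{t:undec}
If $\K$ has a switch, then validity over $\K$ is undecidable. This holds for an equality between two variables, at the exit of linear programs with nine variables and one recursive procedure.\qed
\end{theorem}

\begin{corollary}\label{c:three}
Validity in linear programs is undecidable in each of the following cases.
\begin{enumerate}
\item The signature consists of one constant and one commutative binary operator $\oplus$.
\item Values are integers or rationals, and the operators are $0$, $1$, $+$ and one uninterpreted unary function $f$.
\item Values are integers or rationals, and the operators are $0$, $1$, $+$ and multiplication.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, let $0$ be the constant, $\suc(v)=v\oplus v$, and
\[
\sL=(z\oplus x)\oplus(z'\oplus y),\qquad \sR=(z\oplus y)\oplus(z'\oplus x).
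\]
The closing property follows from commutativity. Let $\A$ consist of the ground terms modulo commutativity. Its numerals have different sizes. Moreover, $u\oplus v=u'\oplus v'$ holds in $\A$ iff the multisets $\{u,v\}$ and $\{u',v'\}$ agree. Thus $\sL=\sR$ implies $z\oplus x=z\oplus y$ or $z\oplus x=z'\oplus x$, and hence $x=y$ or $z=z'$.

In the other two cases, let $\suc(v)=v+1$. In the second case, $\K$ contains one algebra for each interpretation of $f$. We take
\[
\sL=f(z+x)+f(z'+y),\qquad \sR=f(z+y)+f(z'+x).
\]
The closing property holds for every $f$, and for $f(v)=v^2$ we have $\sL-\sR=2(z-z')(x-y)$. In the third case we take $\sL=zx+z'y$ and $\sR=zy+z'x$, whose difference is $(z-z')(x-y)$.
\end{proof}

With a few auxiliary variables, all assignments in the first case take the forms $\x\Let0$, $\x\Let\y$ and $\x\Let\y\oplus\z$. Two variables per right-hand side thus suffice for undecidability.

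These examples are instances of a general phenomenon. Consider terms in variables $v_{ij}$, $1\leq i,j\leq k$, arranged in a square. The \emph{row instance} of such a term is obtained by replacing each $v_{ij}$ with a variable $a_i$. Its \emph{column instance} is obtained by replacing each $v_{ij}$ with $b_j$. We call a set $E$ of laws \emph{separating} if, for every $k$, two terms are equal modulo $E$ whenever both their row instances and their column instances are equal modulo $E$.

\begin{theorem}\label{t:general}
Assume that $E$ is not separating. Add a binary operator $g$ and a constant $0$ which do not occur in $E$. Then validity modulo $E$ in linear programs is undecidable.
\end{theorem}
\begin{proof}
Let $\sL_0,\sR_0$ be terms which differ modulo $E$, although their row instances agree and their column instances agree. We write $\langle t_1,\dots,t_k\rangle$ for $g(t_1,g(t_2,\dots,g(t_k,0)\dots))$. Let $\alpha_i$ be the list of length $k$ with $z'$ at position $i$ and $z$ elsewhere. Let $\beta_j$ be the list of length $k$ with $y$ at position $j$ and $x$ elsewhere. We obtain $\sL,\sR$ from $\sL_0,\sR_0$ by substituting $g(\alpha_i,\beta_j)$ for $v_{ij}$, and we set $\suc(v)=g(v,v)$.

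If $x=y$, then all $\beta_j$ agree. In this case $\sL=\sR$ is an instance of the equation between the row instances. If $z=z'$, the column instances apply in the same way. This proves the closing property.

For the opening property, let $\A$ be the free model of $E$, over the original signature, on a countably infinite set $G$ of generators. The generators are pairwise different in $\A$, since $E$ does not identify all terms. As $\A$ is countable, we may interpret $0$ as a generator and $g$ as an injective map from $\A\times\A$ into $G\setminus\{0\}$. Then the numerals are pairwise different. If $z\neq z'$ and $x\neq y$, then the $\alpha_i$ are pairwise different, and so are the $\beta_j$. Hence the elements $g(\alpha_i,\beta_j)$ are $k^2$ different free generators, and $\sL\neq\sR$. Now Theorem~\ref{t:undec} applies.
\end{proof}

A \emph{permutation law} has the form $f(v_1,\dots,v_k)=f(v_{\pi(1)},\dots,v_{\pi(k)})$ for a permutation $\pi$ other than the identity. An \emph{idempotence law} has the form $f(v,v)=v$.

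\begin{corollary}\label{c:laws}
Let $E$ consist of permutation, idempotence and associativity laws, with at least one law of the first two kinds. Then validity modulo $E$ in linear programs is undecidable, provided that the signature also has a free binary operator and a free constant.
\end{corollary}
\begin{proof}
If $E$ contains a permutation law, we take
\[
\sL_0=f(v_{11},\dots,v_{kk}),\qquad \sR_0=f(v_{1\pi(1)},\dots,v_{k\pi(k)}).
\]
The row instances are identical, and the column instances form the given law. The terms themselves have different sets of variables, whereas all laws in $E$ preserve this set.

Otherwise, $E$ has only idempotence and associativity laws, and some $f$ is idempotent. We take
\[
\sL_0=f(f(v_{11},v_{12}),f(v_{21},v_{22})),\qquad \sR_0=f(f(v_{11},v_{21}),f(v_{12},v_{22})).
\]
Both row instances equal $f(a_1,a_2)$, and both column instances equal $f(b_1,b_2)$. The laws in $E$ preserve the left-to-right order of the first occurrences of variables. This order is different for $\sL_0$ and $\sR_0$. In both cases, $E$ is not separating.
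\end{proof}

\begin{example}
The terms $v_{11}\oplus v_{22}$ and $v_{12}\oplus v_{21}$ also show that the laws of abelian groups, of exclusive or, of lattices and of Boolean algebras are not separating. Theorem~\ref{t:general} applies to each of these theories.\qed
\end{example}

\section{Two-sided Linear Systems}\label{s:linear}

We turn to the positive side. Let $\R=\Q\langle\Sigma\rangle$ be the ring of polynomials in a finite set $\Sigma$ of non-commuting letters. A map $T\colon\R^N\to\R^N$ is \emph{two-sided} if
\[
(Tz)_k=\sum_{l=1}^N\,(a_{kl}\,z_l+z_l\,b_{kl})
\]
for polynomials $a_{kl},b_{kl}$ of degree at most $1$. We fix a finite family of two-sided maps, a row vector $c\in\Q^N$ and a column vector $z_0\in\Q^N$. For a word $\pi=r_1\cdots r_j$ of indices, let $T_\pi=T_{r_1}\circ\dots\circ T_{r_j}$.

\begin{theorem}\label{t:short}
If $c\,T_\pi z_0\neq0$ for some $\pi$, then this holds for some $\pi$ with $|\pi|<1296\,N^7$.
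\end{theorem}

A direct dimension argument is not available, since $\R^N$ has infinite dimension over $\Q$. Instead, we model the left and the right end of a long monomial by two independent shifts. Let $K$ be the field of rational functions in commuting variables $x_{a,i},y_{a,i}$, where $a\in\Sigma$ and $i\in\Z$. Let $\D$ be the skew polynomial ring over $K$ in two commuting indeterminates $U,V$, with the rules
\[
Ux_{a,i}=x_{a,i+1}U,\qquad Uy_{a,i}=y_{a,i}U,\qquad Vx_{a,i}=x_{a,i}V,\qquad Vy_{a,i}=y_{a,i+1}V.
\]
The ring $\D$ is a Noetherian domain, and therefore has a skew field of fractions~\cite{MR}. Degrees in $\D$ refer to $U$ and $V$.

To a two-sided map $T$ we assign an $N\times N$ matrix $\hat T$ over $\D$. Its entry $(k,l)$ is the sum of $a_{kl}$, with each letter $a$ replaced by $x_{a,0}U$, and of $b_{kl}$, with each letter $a$ replaced by $y_{a,0}V$. We write $\hat T_\pi=\hat T_{r_1}\cdots\hat T_{r_j}$. Let $W(m)$ be the left $K$-vector space spanned by the row vectors
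\begin{equation}\label{eq:gen}
U^iV^j\,c\,\hat T_\pi\qquad\text{with } i+j+|\pi|\leq m,
\end{equation}
and let $W'(m)$ be spanned by those with $i+j\geq1$. All vectors in $W(m)$ have degree at most $m$. Moreover, $UW(m-1)$ and $VW(m-1)$ are contained in $W'(m)$. The \emph{leading position} of a non-zero vector is the largest index of a non-zero component.

\begin{lemma}\label{l:rank}
If $k$ is the leading position of a vector in some $W(m)$, then it is the leading position of a vector in $W(4N^2)$.
\end{lemma}
\begin{proof}
Let $H_j$ be the left span, over the skew field of fractions, of the vectors $c\,\hat T_\pi$ with $|\pi|\leq j$. Then $H_{j+1}=H_0+\sum_r H_j\hat T_r$. So the chain of the $H_j$ is constant from its first repetition on, and $H_{N-1}$ contains every $W(m)$. Let $A$ be the matrix whose rows are the $c\,\hat T_\pi$ with $|\pi|<N$.

Let $\rho<N$ be the rank of the columns $k+1,\dots,N$ of $A$. By assumption, the columns $k,\dots,N$ have rank $\rho+1$. Select $\rho+1$ rows which are independent on the columns $k,\dots,N$. Among the columns $k+1,\dots,N$, select $\rho$ of which the others are right linear combinations.

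We look for a non-trivial left combination of the selected rows which vanishes in the selected columns. Its coefficients are to be taken from $\D$, with degree at most $e=3N^2-1$. This is a homogeneous linear system over $K$ with $(\rho+1)\binom{e+2}{2}$ unknowns and at most $\rho\binom{e+N+1}{2}$ equations. Since
\[
\binom{e+N+1}{2}\Big/\binom{e+2}{2}\;\leq\;\Bigl(1+\frac1{3N}\Bigr)^2\;<\;1+\frac1N,
\]
there are more unknowns than equations. The resulting vector lies in $W(e+N-1)\subseteq W(4N^2)$ and vanishes in all columns beyond $k$. By the independence of the rows, it does not vanish in column $k$.
\end{proof}

The next lemma is the central step. Its parameter $d$ plays the role of the \emph{\'ecart} in Mora's tangent cone algorithm~\cite{Mora}.

\begin{lemma}\label{l:corners}
There is an $m\leq18N^3$ with $\dim W(m)-\dim W'(m)\leq m$.
\end{lemma}
\begin{proof}
Order the monomials $U^iV^je_k$ lexicographically by $(k,i,j)$, where $e_k$ is the $k$th unit vector. Let $\Lm(m)$ be the set of leading monomials of the non-zero vectors in $W(m)$, and let $\Lm(-1)=\emptyset$. The dimension of a finite-dimensional space equals the number of its leading monomials. Multiplication by $U$ or $V$ respects the order. Therefore $\dim W(m)-\dim W'(m)$ is at most the size of
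\[
C(m)=\Lm(m)\setminus\bigl(U\,\Lm(m-1)\cup V\,\Lm(m-1)\bigr).
\]
For a position $k$ and $d\geq0$, consider the upward closed set
\[
I_{k,d}=\{(i,j)\in\N^2\mid U^iV^je_k\in\Lm(i+j+d)\}.
\]
If $U^iV^je_k\in C(m)$, then $d=m-i-j$ is non-negative and $(i,j)$ is a minimal element of $I_{k,d}$. Let $g=4N^2$ and $M=2N(2g+1)\leq18N^3$. Since $m$ can be recovered from $(d,i,j)$, the sum $\sum_{m=0}^M|C(m)|$ is at most the total number of minimal elements $(i,j)$ with $i+j\leq M$ in the sets $I_{k,d}$ with $d\leq M$.

Fix a position $k$ for which some $I_{k,d}$ is non-empty. By Lemma~\ref{l:rank}, $\Lm(g)$ contains a monomial $U^{i_0}V^{j_0}e_k$, and $i_0+j_0\leq g$. We distinguish two ranges for $d$.
\begin{description}
\item[Large $d$.] If $d\geq g$, then $(i_0,j_0)\in I_{k,d}$. Every other minimal element has $i<i_0$ or $j<j_0$, and different minimal elements differ in both coordinates. So there are at most $g+1$ minimal elements.
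\item[Small $d$.] If $d<g$, there are at most $M+1$ minimal elements with $i+j\leq M$.
\end{description}
Summing over $k$ and $d$, we obtain
\[
\sum_{m=0}^M|C(m)|\;\leq\;N(M+1)(2g+1)\;=\;\frac{M(M+1)}2\;<\;\sum_{m=0}^M(m+1).
\]
Hence $|C(m)|\leq m$ for some $m\leq M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:short}]
Let $\ell$ be the least degree of a monomial which occurs in any of the polynomials $c\,T_\pi z_0$. Choose $m$ as in Lemma~\ref{l:corners}.

\textbf{Bounding the degree.} We claim that $\ell<2m$. Assume for a contradiction that $\ell\geq2m$.

Starting from $W'(m)$, add the vectors $c\,\hat T_\pi$ with $|\pi|=0,1,\dots,m$, one length at a time. These $m+1$ steps lead to $W(m)$, so one of them does not increase the dimension. Thus there is a $J\leq m$ such that for all $\pi$ of length $J$,
\begin{equation}\label{eq:rel}
c\,\hat T_\pi\;\in\;W'(m)+\operatorname{span}_K\{c\,\hat T_{\pi'}\mid|\pi'|<J\}.
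\end{equation}
The vectors~\eqref{eq:gen} have their coefficients in the ring $P=\Q[x_{a,i},y_{a,i}\mid a\in\Sigma,\ 0\leq i<m]$. Hence~\eqref{eq:rel} also holds over the field of fractions of $P$. After multiplying the left-hand side by a non-zero $\delta\in P$, it becomes a linear relation over $P$.

We now evaluate this relation. Let $\xi_{a,1},\dots,\xi_{a,\ell}$, for $a\in\Sigma$, be commuting variables. Define $\theta\colon P\to\Q[\xi]$ by $\theta(x_{a,i})=\xi_{a,i+1}$ and $\theta(y_{a,j})=\xi_{a,\ell-j}$. This homomorphism is injective, because $\ell\geq2m$. For $p\in\R$ and $i+j\leq\ell$, let $p[i,j]\in\Q[\xi]$ be obtained from the homogeneous part of $p$ of degree $\ell-i-j$ by replacing each word $a_1a_2\cdots$ with $\xi_{a_1,i+1}\,\xi_{a_2,i+2}\cdots$. Then $p[i,j]=0$ iff this homogeneous part vanishes. For $i+j<\ell$ and a letter $a$,
\begin{equation}\label{eq:shift}
(ap)[i,j]=\xi_{a,i+1}\;p[i+1,j],\qquad (pa)[i,j]=\xi_{a,\ell-j}\;p[i,j+1].
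\end{equation}
For a row vector $f=\sum f_{ijk}U^iV^je_k$ of degree at most $m$ with coefficients in $P$, and for $z\in\R^N$, define
\[
\langle f,z\rangle=\sum\theta(f_{ijk})\;z_k[i,j].
\]
We have $U^iV^j\cdot x_{a,0}U=x_{a,i}U^{i+1}V^j$ and $U^iV^j\cdot y_{a,0}V=y_{a,j}U^iV^{j+1}$. Together with~\eqref{eq:shift}, this gives $\langle f\hat T,z\rangle=\langle f,Tz\rangle$ whenever $f$ has degree less than $m$. By induction on $|\pi|$, every vector~\eqref{eq:gen} therefore satisfies
\[
\langle U^iV^jc\,\hat T_\pi,\,z\rangle=(c\,T_\pi z)[i,j].
\]

Let $\omega$ be a shortest word with $(c\,T_\omega z_0)[0,0]\neq0$. Each map raises degrees by at most one, so $|\omega|\geq\ell\geq J$. Write $\omega=\pi\omega'$ with $|\pi|=J$, and pair the relation~\eqref{eq:rel} for $\pi$ with $z=T_{\omega'}z_0$. The left-hand side yields $\theta(\delta)\,(c\,T_\omega z_0)[0,0]\neq0$. On the right-hand side, the generators of $W'(m)$ yield homogeneous parts of degree less than $\ell$, which vanish by the choice of $\ell$. The remaining vectors yield $(c\,T_{\pi'\omega'}z_0)[0,0]$ with $|\pi'\omega'|<|\omega|$, which vanish by the choice of $\omega$. This contradiction proves the claim. In particular, $\ell+1\leq36N^3$.

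\textbf{Bounding the length.} Fix a monomial $w$ of degree $\ell$ which occurs in some $c\,T_\pi z_0$. For $z\in\R^N$, collect the coefficients of all factors of $w$, including the empty one, in all components of $z$. This is a rational vector of dimension at most $N(\ell+1)^2$. The corresponding vector for $T_rz$ depends linearly on it. Hence the span of these vectors for all $T_\pi z_0$ is already generated by words with $|\pi|<N(\ell+1)^2\leq1296N^7$. For one of these words, $w$ occurs in $c\,T_\pi z_0$.
\end{proof}

\section{Free Operators}\label{s:free}

In this section the operators are free. Terms in the input may be given with shared subterms. We use the \emph{bottom cancellation} property~\cite{Engelfriet}: if two terms agree under two different ground substitutes for a variable, then they are identical.

\begin{lemma}\label{l:normal}
For linear programs, validity reduces in polynomial time to the case where the equality is $\x_1\doteq\x_2$ at the return point of \emph{main}, where \emph{main} first assigns to all variables, and where each assignment has one of the forms $\x\Let\y$, $\x\Let a$ or $\x\Let f(\y_1,\dots,\y_k)$.
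\end{lemma}
\begin{proof}
Let $s\doteq t$ be the equality at the point $u$. For every procedure $p$, add a copy $p'$ with a new return point $r'$. For each call edge $(v,q(),w)$ of $p$, add the edge $(v,q'(),r')$ to $p'$. From the copy of $u$, add a path to the new return point which assigns $s$ and $t$ to fresh variables $\x_1$ and $\x_2$. A new main procedure performs $\x\Let\,?$ for all variables and calls $\mathit{main}'$. The program remains linear. Its complete runs consist of a run reaching $u$, followed by the evaluation of $s$ and $t$.

Next, replace each $\x\Let\,?$ with a choice between two fixed, different ground terms. Along a fixed run, the final values of $\x_1,\x_2$ are terms in the unknown values. If they agree for all such choices, then they are identical, by bottom cancellation applied to one unknown after the other. Thus validity is preserved. Finally, nested terms are split by means of auxiliary variables, which are also initialized in the main procedure.
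\end{proof}

Let $\Sigma$ consist of the constants of $\Omega$ and of letters $f_1,\dots,f_k$ for each operator $f$ of rank $k>0$. We encode ground terms in $\R$ by
\[
[a]=a,\qquad [f(t_1,\dots,t_k)]=f_1[t_1]+\dots+f_k[t_k].
\]
The monomials of $[t]$ are the paths from the root of $t$ to its leaves, so the encoding is injective. A program state with values $t_1,\dots,t_n$ becomes the column vector $([t_1],\dots,[t_n],1)$. An assignment edge $e$ then multiplies this vector from the left by a matrix $M_e$ whose entries have degree at most $1$. A run $e_1\cdots e_j$ has the matrix $M_{e_j}\cdots M_{e_1}$. Since \emph{main} first assigns to all variables, we may start from the last unit vector. Thus a complete run with matrix $Z$ satisfies $\x_1\doteq\x_2$ iff $Z_{1,n+1}-Z_{2,n+1}=0$.

An \emph{algebraic branching program} is an acyclic graph with a source and a sink, whose edges are labeled with polynomials of degree at most $1$. It computes the sum, over all paths from source to sink, of the products of the labels. We rely on the following result.

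\begin{theorem}[{Lu~\cite[Theorem~1.1]{Lu26}}]\label{t:lu}
Given $\Sigma$ and $S\geq1$, one can compute integer matrices $(H_a)_{a\in\Sigma}$ in time polynomial in $|\Sigma|$ and $S$ with the following property. Every non-zero polynomial in $\R$ which is computed by an algebraic branching program with at most $S$ vertices has a non-zero value at $(H_a)_{a\in\Sigma}$.
\end{theorem}

\begin{theorem}\label{t:free}
For linear programs with arbitrary assignments, validity of a Herbrand equality is decidable in deterministic polynomial time. If the equality is not valid, then a violating run of polynomial length can be computed within this time.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{l:normal}. Let $z\in\R^N$ consist of one $(n+1)\times(n+1)$ block $Z[u,v]$ for each pair $u,v$ of points in the same procedure. In $z_0$, the blocks $Z[u,u]$ are identity matrices and all other blocks are zero. Each of the following rules defines a two-sided map, which computes the indicated block and sets all others to zero:
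\[
\begin{array}{l@{\qquad}l}
Z[u,v]\leftarrow Z[u',v]\;M_e&\text{for an assignment edge $e$ from $u$ to $u'$,}\\[.5ex]
Z[u,v]\leftarrow M_e\;Z[u,v']&\text{for an assignment edge $e$ from $v'$ to $v$,}\\[.5ex]
Z[u,v]\leftarrow Z[s_q,r_q]&\text{for a call edge $(u,q(),v)$.}
\end{array}
\]
By induction on $|\pi|$, the block $Z[u,v]$ of $T_\pi z_0$ is either zero or the matrix of a run from $u$ to $v$ with at most $|\pi|$ assignments. Conversely, the matrix of every run arises in this way. Indeed, a path contains at most one call edge. So we may remove assignment edges from both ends until the path is empty or only the call remains.

Let $c$ compute the difference of the entries $(1,n+1)$ and $(2,n+1)$ of $Z[s_{\mathit{main}},r_{\mathit{main}}]$. Then the equality is valid iff $c\,T_\pi z_0=0$ for all $\pi$. By Theorem~\ref{t:short}, it suffices to consider $|\pi|<B=1296N^7$. For such $\pi$, the polynomial $c\,T_\pi z_0$ is zero or a difference of two entries in a product of fewer than $B$ matrices $M_e$. It is therefore computed by an algebraic branching program with at most $S=B(n+1)+1$ vertices.

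Take the matrices of Theorem~\ref{t:lu} for this $S$, and let $h$ be their order. Substituting them for the letters turns the $T_r$ into linear maps on a rational vector space of dimension $Nh^2$. We compute a basis of the span of all evaluated vectors $T_\pi z_0$ in the usual way. That is, we start from $z_0$, apply the maps to the basis vectors found so far, and keep a result only if it is independent of them. Every basis vector belongs to a word with $|\pi|<Nh^2$. Its entries thus have polynomial bit length, and the computation takes polynomial time.

If $c$ is non-zero on some basis vector, then the corresponding word yields a violating run. Otherwise, every $c\,T_\pi z_0$ evaluates to zero. By Theorem~\ref{t:lu}, the polynomials with $|\pi|<B$ are then zero themselves, and the equality is valid.
\end{proof}

The algorithm can also be used to infer two-variable equalities, as considered in~\cite{SPS17}.

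\begin{corollary}
Let $u$ be a reachable point of a linear program, and let $\x,\y$ be program variables. Then a representation of all Herbrand equalities $\x\doteq t$ valid at $u$, where $t$ contains no variable other than $\y$, can be computed in polynomial time.
\end{corollary}
\begin{proof}
By testing an equality between two different ground terms, we obtain a run reaching $u$. Let $v,w$ be the resulting values of $\x,\y$, represented with shared subterms. We test $\y\doteq w$. If this is valid, then $\x\doteq t$ is valid iff $\x\doteq v$ is valid and $t[w/\y]=v$.

Otherwise, we obtain a second run with values $v',w'$, where $w'\neq w$. By bottom cancellation, at most one term $t$ satisfies $t[w/\y]=v$ and $t[w'/\y]=v'$. We find it by descending simultaneously in $v$ and $v'$. The pair $(w,w')$ is mapped to $\y$, and any other pair must have equal root symbols. Only polynomially many pairs of subterms occur. If $t$ exists, it remains to test $\x\doteq t$.
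\end{proof}

\section{Complexity without Procedures}\label{s:complexity}

The constructions of Sections~\ref{s:guards} and~\ref{s:laws} also determine the cost of laws and guards in the intra-procedural case. We refer to~\cite{Schmitz} for the class \textsc{Ackermann}, and use two known results.
\begin{itemize}
\item For machines with any number of counters, which may be incremented, decremented when positive, and reset, reachability of a control state is \textsc{Ackermann}-hard~\cite{Schnoebelen}.
\item A \emph{polynomial automaton} has rational registers with given initial values, a polynomial update map for each input letter, and an output polynomial. Deciding whether the output is zero for all input words is in \textsc{Ackermann}~\cite{BDSW17}.
\end{itemize}

\begin{theorem}
Consider programs without procedure calls.
\begin{enumerate}
\item Validity is \textsc{Ackermann}-hard over every class with a switch, and also for free operators with disequality guards.
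\item Validity is in \textsc{Ackermann} if every operator is free or commutative, even with disequality guards.
\end{enumerate}
\end{theorem}
\begin{proof}
The operations of Section~\ref{s:guards} simulate counters with resets exactly. The first assertion therefore follows from the first result above and Lemma~\ref{l:switch}.

For the second assertion, we use the polynomial $\gamma(u,v)=(u+v)^2+u$, which is injective on $\N^2$. We number the symbols of $\Omega$, writing $\#f$ for the number of $f$. A free operator or constant $f$ is interpreted by
\[
\gamma(\#f,\gamma(v_1,\dots,\gamma(v_k,0)\dots)),
\]
and a commutative one by $\gamma(\#f,\gamma(v_1+v_2,v_1v_2))$. By induction, two ground terms receive the same value iff they are equal modulo commutativity.

For a fixed path, form the product of the differences $\x-\y$ at its guards and of the difference between the two sides of the equality. This is a polynomial in the unknown values, and the path respects the equality iff the polynomial vanishes on all codes of ground terms. There are infinitely many codes, so this holds iff the polynomial vanishes on all natural numbers. Accordingly, we implement $\x\Let\,?$, and likewise the arbitrary initial values, by setting $\x$ to zero and incrementing it in a loop.

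The automaton has one letter for each edge. It has registers for the program variables and a register $\mathbf{r}_v$ for each program point $v$. Initially, $\mathbf{r}_v$ is $1$ at the start point and $0$ elsewhere. An edge from $v$ to $w$ performs its assignment and sets $\mathbf{r}_w$ to the old value of $\mathbf{r}_v$, multiplied by $\x-\y$ in case of a guard $\x\neq\y$. All other registers $\mathbf{r}_{v'}$ are set to zero. For the equality $s\doteq t$ at $u$, the output is $\mathbf{r}_u\cdot(s-t)$. It vanishes for all words iff the equality is valid.
\end{proof}

\section{Conclusion}

We have shown that precise inter-procedural analysis of Herbrand equalities cannot take commutativity into account. The same holds for idempotence and every other non-separating theory in combination with a free binary operator, for linear arithmetic with an uninterpreted function, for polynomial identities, and for disequality guards. In each case, a pair of variables can record whether some guard has failed, and one linearly recursive procedure then simulates a two-counter machine. For the same class of programs with free operators, violated equalities have short counterexamples, and validity is decidable in polynomial time.

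Our algorithm depends on linearity. With two calls per activation, even the shortest run may have exponential length. Our undecidability proof, on the other hand, does not reach associativity, which is separating. Whether equalities between strings built by concatenation can be verified inter-procedurally is left open.

\end{document}
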